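# The geometric thickness of bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\Delta\ge5$, the largest geometric thickness of an $n$-vertex graph of maximum degree $\Delta$ is $n^{(\Delta-4)/(2\Delta-4)+o(1)}$, and almost all $\Delta$-regular graphs attain it. In particular, graphs of maximum degree 5 have unbounded geometric thickness. This settles a problem left open by Barát, Matoušek and Wood in 2006. We also determine, up to a factor $O(\log^2n)$, the number of bends per edge needed to embed $k$ planar graphs simultaneously.

## 1. Introduction

The *geometric thickness* $\bar\theta(G)$ is the least $t$ such that $G$ has a straight-line drawing whose edges can be partitioned into $t$ crossing-free layers.

**Previous results.** Eppstein [Ep] asked whether $\bar\theta$ is bounded in terms of the maximum degree $\Delta$. To my knowledge, the best known bounds are the following.

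- For $\Delta\le4$, Duncan, Eppstein and Kobourov [DEK] proved $\bar\theta\le2$.
- For $\Delta\ge9$, Barát, Matoušek and Wood [BMW] proved that some $\Delta$-regular graphs have $\bar\theta=\Omega(n^{1/2-4/\Delta-\varepsilon})$. They left open whether $\bar\theta$ is bounded for $\Delta\in\{5,6,7,8\}$.
- The general upper bound is $O(\sqrt{\Delta n})$, due to Malitz [Ma].

We resolve the four open degrees and determine the exponent for every degree. Logarithms are binary.

**Theorem 1.** Fix $\Delta\ge5$ and put
$$\alpha=\frac{\Delta-4}{2\Delta-4}=\frac12-\frac1{\Delta-2}.$$

(a) There is $c>0$ such that, for large $n$ with $\Delta n$ even, all but a $2^{-n}$ fraction of the $\Delta$-regular graphs on $[n]$ have $\bar\theta\ge c\,n^{\alpha}/\log n$.

(b) For every $\varepsilon>0$, every $n$-vertex graph of maximum degree at most $\Delta$ has $\bar\theta=O_{\Delta,\varepsilon}(n^{\alpha+\varepsilon})$.

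| $\Delta$ | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|
| Previous lower exponent | 0 | 0 | 0 | 0 | 1/18 |
| **True exponent** | **1/6** | **1/4** | **3/10** | **1/3** | **5/14** |
| Previous upper exponent | 1/2 | 1/2 | 1/2 | 1/2 | 1/2 |

Our counting argument also allows bends, which gives a second result. A *simultaneous embedding* of $k$ planar graphs on a common vertex set consists of a crossing-free polyline drawing of each, all using the same, freely chosen, vertex positions.

For $k=2$, a constant number of bends per edge suffices [EK]. For fixed $k\ge3$, Durocher and Mondal [DM] gave the upper bound $O(n^{1-1/\beta})$ with $\beta=2^{\lceil(k-2)/2\rceil}$; see also [Mo]. Combining Gordon's encoding [Go] with a count of order types yields the lower bound $\Omega(n^{1-4/k})$, which says nothing for $k\le4$.

**Theorem 2.** Fix $k\ge3$. Any $k$ planar graphs on $[n]$ have a simultaneous embedding with $O(n^{1-2/k})$ bends per edge. For almost all $k$-tuples of Hamiltonian paths on $[n]$, every simultaneous embedding has an edge with $\Omega(n^{1-2/k}/\log^2n)$ bends.

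**Methods and credit.** The lower bounds use the key idea of Gordon [Go], who studied drawings with fixed vertex positions. He triangulates the drawing, takes a weighted planar separator, and describes the resulting vertex partition by the few segments that bound it. This compresses the graph.

For us the positions are unknown. The argument of [BMW] pays about $4\log n$ bits per vertex for their order type. We instead record only where each vertex lies relative to the separators of its own layers. With $t$ layers this costs about $2\log(n/t)$ bits per vertex, which gives the exact exponent.

The proof of Theorem 1(b) assigns random digit strings to vertices and shifts them along the edges of a fractional decomposition. This device comes from the work of Hendrey, Norin, Steiner and Turcotte on twin-width [HNST], and is related to the universal graphs of Alon and Capalbo [AC]. Here the digits are two-dimensional, and each edge sees only one linear projection of them.

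**Tools.** We use the following published results.

- **Separators** [LT, Theorem 2]. Let an $N$-vertex planar graph have nonnegative vertex weights of total at most 1, and let $0<\delta\le1$. One can delete $O(\sqrt{N/\delta})$ vertices so that every remaining component has weight at most $\delta$.
- **Sign patterns** ([PR]; see [BMW, Lemma 1]). If $N\ge D\ge2$, then $N$ real polynomials of degree at most $d$ in $D$ variables have at most $(50dN/D)^D$ sign patterns.
- **Regular graphs** [BMW, Lemma 2]. For fixed $\Delta$ and large $n$ with $\Delta n$ even, there are at least $(n/(3\Delta))^{\Delta n/2}$ $\Delta$-regular graphs on $[n]$.
- **Matroid union** (Edmonds, Nash-Williams; see [Sc, Chapter 42]). In a matroid with rank function $\mathrm{rk}$, the unions of two independent sets form a matroid with rank function $X\mapsto\min_{Y\subseteq X}(|X\setminus Y|+2\,\mathrm{rk}\,Y)$. Also, a matroid can be partitioned into $m$ independent sets if $|X|\le m\,\mathrm{rk}\,X$ for all $X$.

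## 2. The lower bound

A *$(t,b)$-drawing* maps vertices to distinct points and edges to simple polygonal arcs with at most $b$ segments. Its edges are partitioned into $t$ layers, and two edges in one layer meet only at a common end vertex. A graph with $\bar\theta\le t$ has a $(t,1)$-drawing.

**Theorem 3.** For each $\Delta\ge2$ there is $C$ such that the following holds for large $n$, all $b\ge1$ and all $1\le t\le n/\log n$. The number of graphs on $[n]$ of maximum degree at most $\Delta$ that have a $(t,b)$-drawing is at most
$$\left(C\,n^2\,b^{\Delta/2}\,(t\log n)^{\Delta-2}\right)^n.$$

We first summarize one layer by a small number of triangles.

**Lemma 4.** There is an absolute constant $C_0$ with the following property. Let $1\le\rho\le h$. Consider at most $h$ pairwise disjoint simple polygonal arcs, each with at most $b$ segments, with no three ends or bends collinear. Then there are at most $C_0h/\rho$ *exceptional* arcs, and at most $C_0h/\rho$ disjoint open triangles partitioned into *groups*, such that:

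1. the two ends of each non-exceptional arc lie in triangles of the same group;
2. the triangles of any one group contain at most $2b\rho^2$ arc ends in total.

*Proof.* Enclose the arcs in a large triangle, keeping general position. Extend this plane straight-line graph to a triangulation $\Sigma$ without adding vertices. It has at most $(b+1)h+3$ vertices, and hence at most $5bh$ triangles.

Assign each arc end to one incident triangle, and give each triangle weight $1/(2h)$ for each end assigned to it. Apply the separator theorem to the planar dual graph on the triangles, with $\delta=b\rho^2/h$. We obtain a set $X$ of $O(\sqrt{bh/\delta})=O(h/\rho)$ triangles such that each component of the dual minus $X$ is assigned at most $2b\rho^2$ ends. If $\delta>1$, take $X=\emptyset$.

Let $B$ be the subgraph of $\Sigma$ formed by the sides of the outer triangle and of the triangles in $X$. It has $O(h/\rho)$ vertices. Call an arc exceptional if it contains a vertex of $B$. The arcs are disjoint, so $O(h/\rho)$ of them are exceptional.

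Now extend $B$ alone to a triangulation, again without adding vertices. This has $O(h/\rho)$ open triangles. Each lies in a face of $B$, and we group them by that face.

A non-exceptional arc is a subgraph of $\Sigma$ sharing no vertex with $B$, so it lies in a single face of $B$. By general position, its ends lie on no side of the new triangulation. This proves 1.

For 2, let $\Phi$ be a face of $B$ containing an arc end. The interior of a triangle in $X$ is a face of $B$ containing no arc end, so $\Phi$ meets no such interior. Any two triangles of $\Sigma$ with interiors in $\Phi$ are joined by a curve in $\Phi$ that avoids the vertices of $\Sigma$. They therefore lie in one component of the dual minus $X$. Every end in $\Phi$ is assigned to one of these triangles, which proves 2. ∎

*Proof of Theorem 3.* Implicit constants depend only on $\Delta$. Put
$$\rho=\log n,\qquad h=\lceil n/t\rceil,\qquad r=3\Delta t,\qquad s=\lceil C_0h/\rho\rceil.$$
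Then $\rho\le h$, $s=O(n/(t\log n))$ and $rs=O(n/\log n)$.

Take a graph with a $(t,b)$-drawing. A proper edge colouring with $2\Delta$ colours refines the layers into at most $2\Delta t$ matchings. Cutting these into pieces of at most $h$ edges adds at most $\Delta t/2$ matchings. So the edges are partitioned into matchings $M_1,\dots,M_r$, some possibly empty, each drawn as at most $h$ disjoint arcs.

This property survives a small perturbation, so assume general position. Apply Lemma 4 to each $M_i$. Pad each list of triangles to length $s$ with triangles containing no vertex. The graph is determined by the following five records, each counted given the previous ones.

1. *The exceptional edges.* There are at most $(n^2)^{rs}=2^{O(n)}$ possibilities.

2. *For each $i$, the partition of the triangle indices $[s]$ into groups.* There are at most $s^{rs}=2^{O(n)}$ possibilities.

3. *For each vertex $v$, the set $I_v$ of those $i$ for which $v$ is an end of a non-exceptional edge of $M_i$.* Since $|I_v|\le\Delta$, there are at most $(r+1)^{\Delta n}$ possibilities.

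4. *For each $v$ and $i\in I_v$, the index of the triangle of $M_i$ that contains $v$.* Treat the coordinates of all vertices and triangle corners as $D=2n+6rs$ real variables. Whether a point lies in an open triangle is determined by the signs of three quadratic orientation determinants. Given the sets $I_v$, this record is therefore determined by the sign pattern of a fixed list of at most $3\Delta sn$ quadratics. Pad the list to that length. As $2n\le D\le3n$, the number of possibilities is at most
$$(150\Delta s)^{2n+6rs}=2^{O(n)}s^{2n}.$$

5. *For each $i$ and each of its groups, the pairing of the non-exceptional ends of $M_i$ in that group.* The earlier records identify these ends. If there are $2a\le2b\rho^2$ of them, they have at most $(2b\rho^2)^a$ pairings. In total there are at most $(2b\rho^2)^{\Delta n/2}$ possibilities.

The product of these bounds is
$$2^{O(n)}\;t^{\Delta n}\left(\frac n{t\log n}\right)^{2n}\left(b\log^2n\right)^{\Delta n/2},$$
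as claimed. ∎

*Proof of Theorem 1(a).* Take $b=1$ and $t=\lfloor cn^\alpha/\log n\rfloor$. Since $2+\alpha(\Delta-2)=\Delta/2$, at most $(Cc^{\Delta-2}n^{\Delta/2})^n$ graphs of maximum degree at most $\Delta$ have $\bar\theta\le t$. For small $c$, this is at most $2^{-n}(n/(3\Delta))^{\Delta n/2}$. ∎

## 3. The upper bound

Fix $\Delta\ge5$. All graphs and multigraphs in this section are loopless and have maximum degree at most $\Delta$.

A *strict $t$-drawing* maps the vertices to the plane and colours the edges with $t$ colours, so that edges of one colour are pairwise disjoint closed segments. This condition survives small perturbations. We may thus assume general position, and a simple graph with a strict $t$-drawing has $\bar\theta\le t$.

### 3.1 Reduction to sparse graphs

Write $e(S)$ for the number of edges inside a vertex set $S$. Call a multigraph *sparse* if $e(S)\le\frac\Delta2(|S|-1)$ for every nonempty $S$.

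**Lemma 5.** Suppose every simple sparse graph with at most $n$ vertices has a strict $T$-drawing. Then every multigraph $G$ with at most $n$ vertices has a strict $(\Delta T+2\Delta)$-drawing.

*Proof.* A sparse multigraph has a strict $\Delta T$-drawing: draw its underlying simple graph, and split each colour into $\Delta$ colours to separate parallel edges.

We use induction on the number of vertices. If $G$ is not sparse, let $S$ be a minimal nonempty set violating sparsity. Then $|S|\ge2$, and at most $\Delta|S|-2e(S)<\Delta$ edges leave $S$. Deleting any one vertex of $G[S]$ leaves a sparse multigraph. Giving the edges at that vertex new colours shows that $G[S]$ has a strict $(\Delta T+\Delta)$-drawing.

Contract $S$ to a vertex $u$ and delete the loops. The maximum degree is still at most $\Delta$. By induction, this multigraph has a strict $(\Delta T+2\Delta)$-drawing in general position.

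Choose a small disc around $u$ that meets only edges incident with $u$. Replace $u$ by a scaled copy of the drawing of $G[S]$ inside this disc. If the disc is small enough, the edges leaving $S$ move so little that disjoint edges stay disjoint. Recolour $G[S]$ with $\Delta T+\Delta$ colours that appear on no edge leaving $S$. The result is a strict drawing of $G$. ∎

**Lemma 6.** A simple sparse graph has $\Delta$ pairs $(F_1,F_2)$ of edge-disjoint forests such that each edge lies in $F_1\cup F_2$ for exactly four of the pairs.

*Proof.* Applying sparsity to components shows that every edge set $Y$ has rank at least $2|Y|/\Delta$ in the graphic matroid. In the matroid of unions of two forests, a set $X$ therefore has rank at least
$$\min_{Y\subseteq X}\left(|X\setminus Y|+4|Y|/\Delta\right)\ge4|X|/\Delta.$$
Replace each element of the latter matroid by four parallel copies. Every set now has size at most $\Delta$ times its rank, so the copies can be partitioned into $\Delta$ independent sets. Each contains at most one copy of each edge and splits into two forests. ∎

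### 3.2 Random digits

From now on $G=(V,E)$ is simple and sparse, with at most $n$ vertices. Fix an integer $L\ge2$. Implicit constants may depend on $\Delta$ and $L$. Let $R=R(\Delta,L)$ bound the number of edges within distance $2L$ of any edge, including itself. Put $\Lambda=2L^2R+1$ and $K=\Delta^2+1$.

Greedily choose $\kappa:V\to[K]$ so that vertices at distance 1 or 2 get different values. For $e=vw$, define the integer linear form
$$\ell_e(x,y)=y-(\kappa(v)+\kappa(w))\,x.$$
By Bertrand's postulate, choose a prime $q>\max(2K,\Lambda)$ with
$$n\le q^{(2\Delta-4)L}=O(n).$$
The choices of $\kappa$ and $q$ ensure the following.

> **(∗)** At every vertex $u$, the forms $x$, $y$ and $\ell_e$ (for $e\ni u$) are pairwise linearly independent over $\mathbb F_q$.

**Lemma 7.** Let $F_1,F_2$ be edge-disjoint forests on $V$ contained in $G$, with each component rooted. There are fixed integers $\lambda_{e,j}\in[\Lambda]$ and random vectors $z_v(j)\in\mathbb F_q^2$, for $v\in V$ and $j\in[L]$, with these properties.

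(a) If $e\in F_1\cup F_2$ has child end $v$ and parent end $w$, then
$$\ell_e(z_v(j))=\lambda_{e,j}\,\ell_e(z_w(j-1))\qquad(2\le j\le L),\tag{1}$$
and $(\ell_e(z_w(j)))_{j\in[L]}$ is uniform on $\mathbb F_q^L$.

(b) If $e=vw\notin F_1\cup F_2$, then $(\ell_e(z_v(j)),\ell_e(z_w(j)))_{j\in[L]}$ is uniform on $\mathbb F_q^{2L}$.

(c) The randomness consists of independent seeds attached to vertices, and $z_v$ depends only on the seeds within distance $L$ of $v$.

*Proof.* **Construction.** For $u\in V$ and $i\in\{1,2\}$, let $\varphi_{u,i}$ be the form $\ell_e$ of the parent edge $e$ of $u$ in $F_i$. If $u$ is a root of $F_i$, let $\varphi_{u,i}$ be the $i$-th coordinate form. By (∗), prescribing the values of $\varphi_{u,1}$ and $\varphi_{u,2}$ determines a unique vector.

Define the vectors in order of increasing $j$. If $j=1$ or $u$ is a root of $F_i$, let $\varphi_{u,i}(z_u(j))$ be a fresh uniform *seed* in $\mathbb F_q$, attached to $u$. Otherwise prescribe this value by (1). For any multipliers $\lambda$, this gives (1) and (c). Moreover, every solution of the equations (1) arises from some choice of seeds.

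For an edge $e$, call the $L$ values listed in (a), or the $2L$ values listed in (b), its *outputs*. They are linear functions of the seeds. It remains to choose the multipliers so that, for every $e$, the map from seeds to outputs is surjective.

**One edge.** Fix $e$, and for now allow arbitrary multipliers in $\mathbb F_q$. Define paths $W_1\subseteq F_1$ and $W_2\subseteq F_2$ as follows.

- In case (b), $W_1$ runs from $v$ to its root in $F_1$, and $W_2$ runs from $w$ to its root in $F_2$.
- In case (a) with $e\in F_i$, the path $W_i$ runs from $w$ to its root in $F_i$, and the other path has no vertices.

Set the multipliers to 1 on the edges of these paths and to 0 on all other edges. Given target values for the outputs, we construct a solution of (1) in the order $j=L,L-1,\dots,1$, with the convention $z_u(L+1)=0$. For each $u$ and each $i\in\{1,2\}$, impose one condition on $z_u(j)$:

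- If $u\notin W_i$, require $\varphi_{u,i}(z_u(j))=0$.
- If $u$ is the first vertex of $W_i$, require $\ell_e(z_u(j))$ to equal its target.
- If $u$ follows $u'$ on $W_i$, require $\ell_{u'u}(z_u(j))=\ell_{u'u}(z_{u'}(j+1))$.

The form in condition $i$ is the $i$-th coordinate form, the form of an edge of $F_i$ at $u$, or, in case (b), the form $\ell_e$. The forests are edge-disjoint, and in case (b) the two paths start at different vertices. So the two conditions at $u$ use distinct forms from (∗), and they have a unique solution.

Equation (1) holds on path edges by the third rule, and on the other forest edges by the first. The outputs equal their targets by the second rule. Hence the output map of $e$ is surjective for these multipliers.

**All edges at once.** Regard the multipliers as indeterminates. The matrix of the output map of $e$ has polynomial entries of degree at most $L$. They involve only multipliers of edges within distance $L$ of $e$. By the previous step, some square minor $P_e$ using all output rows is a nonzero polynomial over $\mathbb F_q$. Its degree is at most $2L^2$, and each indeterminate occurs in at most $R$ of the polynomials $P_e$.

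Assign values to the indeterminates one at a time. A nonzero polynomial of degree at most $2L^2$ becomes the zero polynomial for at most $2L^2$ values of a given indeterminate. So at each step some value in $[\Lambda]$ keeps every $P_e$ nonzero. At the end, all output maps are surjective. ∎

### 3.3 Colouring the edges

Apply Lemma 7 independently to the $\Delta$ pairs from Lemma 6. Concatenate the results, so that each vertex has digits $z_v(1),\dots,z_v(\Delta L)$ in $\Delta$ *blocks* of length $L$. From now on, regard each digit as an integer vector in $\{0,\dots,q-1\}^2$.

For $e=vw$ with $\kappa(v)<\kappa(w)$, define the integer sequences
$$A_e=(\ell_e(z_v(j)))_{j\le\Delta L},\qquad A'_e=(\ell_e(z_w(j)))_{j\le\Delta L}.$$
Their entries have absolute value $O(q)$. Call $(A_e,A'_e)$ the *label* of $e$.

**Few edges share a label.** Each edge falls under Lemma 7(a) in four blocks and under Lemma 7(b) in the other $\Delta-4$. So it receives any given label with probability at most
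$$q^{-4L-2L(\Delta-4)}=q^{-(2\Delta-4)L}\le1/n.$$
Edges at pairwise distance greater than $2L$ have mutually independent labels. Put $\mu=\lceil\log n\rceil$. The expected number of sets of $\mu$ such edges with a common label is at most
$$\frac{(\Delta n)^\mu}{\mu!}\,n^{1-\mu}=\frac{n\Delta^\mu}{\mu!},$$
which is less than 1 for large $n$. Fix an outcome with no such set. Any $R\mu$ edges include $\mu$ at pairwise distance greater than $2L$, so each label occurs on fewer than $R\mu$ edges.

**Types.** The *type* of $e=vw$ records the pair $(\kappa(v),\kappa(w))$. For each block, it also records which of the following cases holds, together with the listed data. Here $a_1,\dots,a_L$ and $a'_1,\dots,a'_L$ are the entries of $A_e$ and $A'_e$ in that block.

1. *The edge is in neither forest.* Record the $L$ integers $a_j-a'_j$. There are $O(q^L)$ possibilities.
2. *It is a forest edge with child end $v$.* Record $a_1$ and $a'_L$. For $2\le j\le L$, record $\lambda_{e,j}$ and $(a_j-\lambda_{e,j}a'_{j-1})/q$. By (1), the latter is an integer, and its absolute value is $O(1)$. There are $O(q^2)$ possibilities.
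3. *It is a forest edge with child end $w$.* Do the same with $a$ and $a'$ exchanged.

There are $O(q^{(\Delta-4)L+8})$ types. Split each type into $R\mu$ colours so that edges of one colour have distinct labels. The number of colours is
$$O\!\left(q^{(\Delta-4)L+8}\log n\right)=O\!\left(n^{\alpha+\frac8{(2\Delta-4)L}}\log n\right)=O(n^{\alpha+2/L}).\tag{2}$$

**Claim.** If $e\ne f$ have the same colour, then $A_e-A_f$ and $A'_e-A'_f$ are both nonzero, and their first nonzero entries have the same sign.

*Proof.* Let $d$ and $d'$ be the restrictions of these two differences to one block. In case 1, $d=d'$. In case 2,
$$d=(0,\lambda_{e,2}d'_1,\dots,\lambda_{e,L}d'_{L-1}),\qquad d'_L=0,$$
and the multipliers are positive. Case 3 is symmetric. So in every block, either both restrictions vanish, or both are nonzero with the same leading sign. The labels differ, so some block is nonzero. The first such block gives the claim. ∎

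### 3.4 Placing the vertices

We place the vertices in $K$ tiny clusters along a parabola. For large $M$ and then small $\eta>0$, put
$$Z_v=\sum_{j=1}^{\Delta L}M^{-j}z_v(j),\qquad p_v=(\kappa(v),\kappa(v)^2)+\eta Z_v.$$

Let $e=vw$ and $f=v'w'$ be distinct edges of one colour, with $\kappa(v)=\kappa(v')=a<a'=\kappa(w)=\kappa(w')$. They have the same form $\ell(x,y)=y-(a+a')x$. For large $M$, the Claim shows that
$$\ell(Z_v)-\ell(Z_{v'})\quad\text{and}\quad\ell(Z_w)-\ell(Z_{w'})$$
are nonzero and have the same sign.

The form $\ell$ takes the value $-aa'$ at both $(a,a^2)$ and $(a',a'^2)$. Apply the invertible affine map
$$(x,y)\mapsto\left(x,\ (\ell(x,y)+aa')/\eta\right).$$
As $\eta\to0$, the image of the segment $p_vp_w$ converges to the segment from $(a,\ell(Z_v))$ to $(a',\ell(Z_w))$, and similarly for $f$. One limit segment is strictly above the other at both ends, so the two are disjoint. Hence $p_vp_w$ and $p_{v'}p_{w'}$ are disjoint for all small $\eta$.

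There are finitely many pairs of edges, so one choice of $M$ and $\eta$ gives a strict drawing with the number of colours in (2). Taking $L\ge2/\varepsilon$ and applying Lemma 5 proves Theorem 1(b). ∎

## 4. Simultaneous embeddings

We now prove Theorem 2. Implicit constants depend on $k$.

### 4.1 Lower bound

Suppose $k$ Hamiltonian paths have a simultaneous embedding with at most $b$ segments per edge. Keeping one drawn copy of each edge gives a $(k,b)$-drawing of their union, which has maximum degree at most $2k$. A union has at most $kn$ edges, so it arises from at most $2^{k^2n}$ tuples of paths.

By Theorem 3, the number of such tuples is at most $(C'n^2b^k(\log n)^{2k-2})^n$ for a constant $C'$. If $b\le c\,n^{1-2/k}/\log^2n$ with $c$ small, this is a vanishing fraction of all $(n!/2)^k$ tuples. ∎

### 4.2 Upper bound

A *two-page book embedding* is a crossing-free drawing with the vertices on a line, the *spine*, and each edge on one side of it. We use two standard facts from Kaufmann and Wiese [KW].

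- **(B1)** Every planar graph has a subdivision, with at most one new vertex per edge, that has a two-page book embedding.
- **(B2)** Given a two-page book embedding, place the vertices at any points whose $x$-coordinates strictly increase in spine order. Then the graph has a crossing-free drawing on those points with $O(1)$ bends per edge.

**Lemma 8.** Let $H$ be planar, and let $\pi:V(H)\to[n]$ give the order of its original vertices on the spine in (B1). Let $u_1,\dots,u_n$ be another ordering of $V(H)$. Suppose every real number lies in at most $s$ of the closed intervals with ends $\pi(u_j)$ and $\pi(u_{j+1})$. Then $H$ has a crossing-free drawing with $O(s+1)$ bends per edge, with $u_1,\dots,u_n$ at any prescribed points of strictly increasing $x$-coordinate.

*Proof.* Draw the book embedding with a vertical spine, with each original vertex $v$ at height $\pi(v)$. Widen the spine to the strip $0\le x\le n+1$, and place $u_j$ at $(j,\pi(u_j))$. Inside the strip, join each original vertex to its outside arcs by almost horizontal segments, and replace each subdivision vertex by at most one horizontal segment across the strip. This gives a crossing-free drawing of $H$. Each edge has at most three segments in the strip, each with an arbitrarily small range of heights.

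Let $\gamma$ be the polygonal path through $u_1,\dots,u_n$, extended by a vertical ray at each end. It is a simple curve inside the strip. Its bounded segments have ends at distinct integer heights, so by hypothesis each edge of $H$ meets $\gamma$ in $O(s+1)$ points.

Subdivide the edges at these points, and straighten $\gamma$ by a homeomorphism of the plane. We get a two-page book embedding in which the original vertices appear in the order $u_1,\dots,u_n$. Choose points for the new vertices in the appropriate order among the prescribed points, and apply (B2). ∎

The constructions in [EK, DM] order the vertices along the two coordinate axes. We use a different direction for each graph. Put
$$g=\max(4,\lceil n^{1/k}\rceil),\qquad Q=g^2,\qquad N=g^{k-2},\qquad m=\lfloor k/2\rfloor-1.$$
Both $N$ and $n/Q$ are $O(n^{1-2/k})$. Let $\psi_1,\dots,\psi_k$ be the linear forms
$$x/Q^j\ \text{ and }\ y/Q^j\qquad(0\le j\le m),$$
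together with $(x+gy)/Q^{m+1}$ if $k$ is odd.

**Lemma 9.** For any targets $\tau_1,\dots,\tau_k\in[0,1)$ there is a point $p$ such that every $\psi_i(p)$ lies in $[0,N)$ and is within $1/Q$ of $\tau_i$ modulo 1.

*Proof.* Start with $x$ equal to the target of the form $x$. For $j=1,\dots,m$, add $dQ^{j-1}$ to $x$, with an integer $0\le d<Q$. This preserves the earlier forms modulo 1 and shifts $x/Q^j$ by $d/Q$. Choose $d$ to meet that form's target within $1/Q$. Do the same for $y$.

If $k$ is odd, finally add $(dQ^m,d'Q^m)$ to $(x,y)$, with integers $0\le d,d'<g$. This preserves the earlier forms modulo 1 and shifts the last by $(d+gd')/Q$, which can be any multiple of $1/Q$ modulo 1.

In both cases $0\le x,y<N$, and all the forms have values in $[0,N)$. ∎

Let $\pi_i$ be the order given by (B1) for the $i$-th planar graph. Place each vertex $v$ at the point $p_v$ given by Lemma 9 for the targets
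$$\tau_i(v)=\frac14+\frac{\pi_i(v)}{2n}.$$
Perturb the points so that each $\psi_i$ takes distinct values on them. Since $Q\ge16$, we may assume that $\psi_i(p_v)$ has integer part in $\{0,\dots,N-1\}$ and fractional part within $2/Q$ of $\tau_i(v)$.

Fix $i$ and order the vertices by $\psi_i(p_v)$. Fix a real number $\xi$, and consider the consecutive pairs whose $\pi_i$-interval contains $\xi$.

- At most $16n/Q+2$ of these pairs contain a vertex $v$ with $|\pi_i(v)-\xi|\le4n/Q$.
- At most $N$ pairs have $\psi_i$-values with different integer parts.
- In every remaining pair, the two values have the same integer part, and their fractional parts lie on opposite sides of $\frac14+\frac\xi{2n}$. This happens at most once for each integer part, so at most $N$ times.

Thus Lemma 8 applies, after a rotation of coordinates, with $s=O(N+n/Q)=O(n^{1-2/k})$. It draws each of the $k$ graphs on the same points $p_v$ with $O(n^{1-2/k})$ bends per edge. This completes the proof of Theorem 2. ∎

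## References

[AC] N. Alon, M. Capalbo. Sparse universal graphs for bounded-degree graphs. *Random Structures Algorithms* 31 (2007).

[BMW] J. Barát, J. Matoušek, D. R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. *Electron. J. Combin.* 13 (2006), R3.

[DEK] C. A. Duncan, D. Eppstein, S. G. Kobourov. The geometric thickness of low degree graphs. *Proc. SoCG* 2004, 340–346.

[DM] S. Durocher, D. Mondal. Relating graph thickness to planar layers and bend complexity. *SIAM J. Discrete Math.* 32 (2018). arXiv:1602.07816.

[EK] C. Erten, S. G. Kobourov. Simultaneous embedding of planar graphs with few bends. *J. Graph Algorithms Appl.* 9 (2005).

[Ep] D. Eppstein. Separating thickness from geometric thickness. In *Towards a Theory of Geometric Graphs*, Contemp. Math. 342, AMS, 2004.

[Go] T. Gordon. The minimum bends in a polyline drawing with fixed vertex locations. arXiv:1406.3860.

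[HNST] K. Hendrey, S. Norin, R. Steiner, J. Turcotte. Twin-width of sparse random graphs. arXiv:2312.03688.

[KW] M. Kaufmann, R. Wiese. Embedding vertices at points: few bends suffice for planar graphs. *J. Graph Algorithms Appl.* 6 (2002).

[LT] R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980).

[Ma] S. M. Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt E)$. *J. Algorithms* 17 (1994).

[Mo] D. Mondal. Simultaneous embedding of colored graphs. arXiv:2101.06596.

[PR] R. Pollack, M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris* 316 (1993).

[Sc] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
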